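\documentclass[10pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}
\usepackage{lmodern}
\usepackage[margin=3.5cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\Gamma}
\newcommand{\Cstar}{\mathrm{C^*}}
\newcommand{\Comp}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bd}{\partial}
\newcommand{\hi}{C(\bd \G)\rtimes \G}
\newcommand{\rcross}{\rtimes_\mathrm{r}}
\newcommand{\ralg}{\rtimes_\mathrm{alg}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\e}{\epsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\visdim}{\mathrm{visdim}\:}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title[Finite summability from north--south dynamics]{Finite summability for boundary actions of hyperbolic groups, from north--south dynamics}
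\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Emerson and Nica showed that the boundary extension of a non-elementary hyperbolic group $\G$ is represented by a regular Fredholm module over $\hi$, with a degree of summability controlled by the Hausdorff dimension of $\bd\G$. We give a short proof of their theorem, endpoint included. The summability and the K-homology class are both read off from one north--south inequality, and the measure estimates we need come directly from the definition of Hausdorff measure.
\end{abstract}

\maketitle

\section{Introduction}
Let $\G$ be a non-elementary hyperbolic group. The crossed product $\hi$ of its boundary action is a nuclear, simple, purely infinite $\Cstar$-algebra (Adams \cite{Ada}, Anantharaman-Delaroche \cite{Ana}, Laca--Spielberg \cite{LS}). Having no trace, it carries no finitely summable spectral triple (Connes \cite{Con89}). Emerson and Nica \cite{EN1} discovered that it carries natural finitely summable Fredholm modules nonetheless, and they went on to use these modules to prove finiteness theorems in K-homology \cite{EN2}. In this paper we give a simpler proof of their basic result.

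The construction is as follows. Let $\G$ act isometrically, properly and cocompactly on a proper geodesic hyperbolic space $X$, and identify $\bd\G$ with $\bd X$. A \emph{visual probability measure} on $\bd X$ is the normalized Hausdorff measure of a visual metric or, more generally and as in \cite{EN2}, any probability measure within constant multiples of it. Such a measure $\mu$ gives a regular representation $\lambda_\mu$ of $\hi$ on $\ell^2(\G,L^2(\bd X,\mu))$. Let $P_{\ell^2\G}$ be the projection onto the vectors whose coefficients are constant functions, and let $\visdim\bd X$ be the infimum of the Hausdorff dimensions of the visual metrics.

\begin{thm}[{\cite[Thm.1.1, Thm.4.2, Cor.4.3]{EN1}}]\label{main}
For every visual probability measure $\mu$ on $\bd X$, the pair $(\lambda_\mu,P_{\ell^2\G})$ is an odd Fredholm module over $\hi$. It is
\begin{itemize}
\item[i)] $D^+$-summable, whenever $D>2$ is the Hausdorff dimension of a visual metric;
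\item[ii)] $p$-summable, whenever $p>\max\{2,\visdim\bd X\}$.
\end{itemize}
\end{thm}

We prove Theorem~\ref{main} in Section~\ref{sec: summability}. The same proof, with no further measure estimate, identifies the module in K-homology; see Section~\ref{sec: class}.

\begin{thm}[{\cite[Thm.1.3]{EN1}}]\label{class}
The class of $(\lambda_\mu,P_{\ell^2\G})$ in $\K^1(\hi)$ is that of the extension defined by the Gromov compactification of $\G$.
\end{thm}

The earlier proofs known to us, those of \cite{EN1} and of its published successor \cite{EN2}, compare each translate $\phi\circ g$ of a function on $\bd X$ with its \emph{mean}. In \cite{EN1}, the resulting variance is written as a double integral and estimated over products of annuli. This requires an auxiliary distance between points of $X$ and points of $\bd X$, a detour through small visual parameters, and Coornaert's theorems on Ahlfors regularity and orbit growth \cite{Coo}. To identify the class, a second measure estimate is then needed, which shows that the means extend continuously to the boundary.

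We compare $\phi\circ g$ with a \emph{value} of $\phi$ instead. To each $g\in\G$ we attach two points $g^+,g^-\in\bd X$ such that, for a visual metric $d_\e$ of parameter $\e$,
\begin{align}\label{intro ns}
d_\e(g\xi,g^+)\: d_\e(\xi,g^-)\leq Ce^{-\e|g|}\qquad (\xi\in\bd X),
\end{align}
where $|g|$ is the displacement of a basepoint. In dimension $D>2$ the function $1/d_\e(\cdot,g^-)$ is square-integrable, uniformly in $g$. So for Lipschitz $\phi$ we get at once
\[\|\phi\circ g-\phi(g^+)\|_{L^2(\mu)}=O(e^{-\e|g|}).\]
These norms are the singular values of an operator from which the commutator is built, and counting group elements gives i). Part ii) is part i) applied to a power of the metric. Theorem~\ref{class} follows because $g\mapsto\phi(g^+)$ is a continuous extension of $\phi$.

Thus the double integral, the annuli, the auxiliary distance, the restriction on the visual parameter and the second measure estimate all disappear. Nor do we quote any estimate from Patterson--Sullivan theory. Only two upper bounds are needed, and we prove them in a few lines from the formula that gives \eqref{intro ns}. We rely on \cite{Coo} solely for the existence of visual probability measures, which the statement of Theorem~\ref{main} presupposes.

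The geometric ingredients have precedents. The points $g^\pm$ and formula \eqref{one point} appear in Garncarek's work on boundary representations \cite[\S4.1]{Gar}. Inequality \eqref{intro ns} is a close relative of one used by Emerson and Nica, in the proof of \cite[Lem.5.3]{EN1}, to obtain weak$^*$ convergence of the translates of $\mu$. Our observation is that an inequality of this kind already yields the summability. Counting singular values by orbit growth, and varying the visual metric, are also ideas from \cite{EN1}. The two upper bounds are Coornaert's, and our argument for them combines the self-similarity of the boundary (compare Buyalo--Lebedeva \cite[Prop.6.2]{BL}) with Sullivan's use of shadows \cite{Sul}.


\section{A criterion for regular Fredholm modules}\label{sec: criterion}
This section contains the operator theory, which has nothing to do with hyperbolicity.

\subsection{Odd Fredholm modules}
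We follow \cite[Ch.IV]{Connes} and \cite[Ch.8]{HR}. An \emph{odd Fredholm module} over a unital $\Cstar$-algebra $A$ consists of a representation $\rho$ of $A$ and a projection $P$, on the same Hilbert space, with $[\rho(a),P]$ compact for every $a\in A$. Write $s_1(T)\geq s_2(T)\geq\dots$ for the singular values of a compact operator $T$. For $p>1$, the operator ideals $\LL^p$ and $\LL^{p+}$ are defined by $\sum s_n(T)^p<\infty$ and by $s_n(T)=O(n^{-1/p})$. The module is \emph{$p$-summable}, or \emph{$p^+$-summable}, if the commutators lie in the corresponding ideal for all $a$ in a dense subalgebra. Note that $\LL^{p+}\subseteq\LL^q$ for $q>p$.

\subsection{Comparison with point evaluations}\label{comparison}
Let a countable group $G$ act by homeomorphisms on a compact metrizable space $Z$, and let $\mu$ be a Borel probability measure on $Z$. The regular representation of $C(Z)\rcross G$ on $\ell^2(G,L^2(Z,\mu))$ is defined by
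\[\lambda_\mu(\phi)(\psi\delta_h)=(\phi\circ h)\,\psi\delta_h,\qquad \lambda_\mu(g)(\psi\delta_h)=\psi\delta_{gh}.\]
Let $V:\ell^2G\to\ell^2(G,L^2(Z,\mu))$ be the isometry which regards scalars as constant functions. It intertwines the left translations, so the projection $P_{\ell^2G}=VV^*$ commutes with each $\lambda_\mu(g)$.

Suppose we are given an arbitrary map $G\to Z$, written $g\mapsto g^+$. For $\phi\in C(Z)$, let $\tau(\phi)$ be the diagonal operator $\delta_g\mapsto\phi(g^+)\delta_g$ on $\ell^2G$, and put
\[\Delta_\phi(g)=\|\phi\circ g-\phi(g^+)\|_{L^2(\mu)}.\]

\begin{prop}\label{criterion}
Let $p>1$, and let $\A\subseteq C(Z)$ be a dense, $G$-invariant $*$-subalgebra. Assume that for each $\phi\in\A$ there is a constant $C_\phi$ such that
\begin{align}\label{weak}
\#\{g\in G:\Delta_\phi(g)\geq t\}\leq C_\phi\, t^{-p}\qquad (t>0).
\end{align}
Then $(\lambda_\mu,P_{\ell^2G})$ is a Fredholm module, $p^+$-summable over $\A\ralg G$. Moreover, $V^*\lambda_\mu(\phi)V-\tau(\phi)$ is compact for every $\phi\in C(Z)$.
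\end{prop}

\begin{proof}
The operator $T_\phi=\lambda_\mu(\phi)V-V\tau(\phi)$ sends $\delta_g$ to $(\phi\circ g-\phi(g^+))\delta_g$. These vectors are mutually orthogonal, so $|T_\phi|$ is diagonal with entries $\Delta_\phi(g)$. Thus \eqref{weak} says that $T_\phi\in\LL^{p+}$ for $\phi\in\A$. Now
\[[\lambda_\mu(\phi g),P_{\ell^2G}]=[\lambda_\mu(\phi),VV^*]\,\lambda_\mu(g)=\big(T_\phi V^*-VT_{\bar\phi}^*\big)\lambda_\mu(g),\]
so the commutators lie in $\LL^{p+}$ on $\A\ralg G$. By density, they are compact on $C(Z)\rcross G$. Likewise, $V^*\lambda_\mu(\phi)V-\tau(\phi)=V^*T_\phi$ is compact for $\phi\in\A$, hence for $\phi\in C(Z)$.
\end{proof}


\section{Metric and measure on the boundary}\label{sec: boundary}
We return to the action of $\G$ on $X$. Fix a basepoint $o\in X$ and put $|g|=d(o,go)$. The constants implicit in $O(1)$, $\lesssim$ and $\asymp$ may depend on the action, on $o$, and on the metrics and measures under discussion. They never depend on group elements, points or radii.

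\subsection{The Gromov product}
For $x,y\in X$, let $(x,y)=\frac12\big(d(o,x)+d(o,y)-d(x,y)\big)$. For $a,b\in\overline X=X\cup\bd X$, let $(a,b)$ be the infimum of $\liminf\,(x_i,y_i)$ over all sequences $x_i\to a$ and $y_i\to b$ in $X$, where points of $X$ are represented by constant sequences. We use the following elementary facts, in which $\delta$ is the hyperbolicity constant (see \cite[Section 5]{Vai}). For any such sequences, all limit points of $(x_i,y_i)$ lie within $2\delta$ of $(a,b)$. We have $0\leq(a,x)\leq d(o,x)$ for $x\in X$. A sequence $(a_i)$ in $\overline X$ converges to $\omega\in\bd X$ if and only if $(a_i,\omega)\to\infty$. Finally,
\begin{align}\label{hyp}
(a,c)\geq\min\{(a,b),(b,c)\}-\delta\qquad(a,b,c\in\overline X).
\end{align}

The group action enters through the formula
\begin{align}\label{two point}
(ga,gb)=(a,b)+|g|-(a,g^{-1}o)-(b,g^{-1}o)+O(1)\qquad(a,b\in\overline X).
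\end{align}
For $a,b\in X$ it holds with no error term, as one sees by expanding both sides. The general case follows by passing to the limit. Taking $b=o$ gives
\begin{align}\label{one point}
(g\xi,go)+(\xi,g^{-1}o)=|g|+O(1)\qquad(\xi\in\bd X).
\end{align}

\subsection{Visual metrics and north--south dynamics}
A metric $d_\e$ on $\bd X$ is \emph{visual}, with parameter $\e>0$, if $d_\e(\xi,\eta)\asymp e^{-\e(\xi,\eta)}$. By \eqref{two point}, each $g\in\G$ is Lipschitz for such a metric.

\begin{defn}\label{poles}
For each $g\in\G$, choose a point $g^+\in\bd X$ at which the bounded function $\xi\mapsto(\xi,go)$ comes within $1$ of its supremum. Put $g^-=(g^{-1})^+$.
\end{defn}

Informally, $g^+$ is the direction in which $go$ is seen from $o$. It need not be fixed by $g$. Applying \eqref{hyp} to the points $\xi$, $go$, $g^+$, and then replacing $g$ by $g^{-1}$, we get
\begin{align}\label{nearest}
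(\xi,g^+)\geq(\xi,go)-1-\delta,\qquad(\xi,g^-)\geq(\xi,g^{-1}o)-1-\delta\qquad(\xi\in\bd X).
\end{align}

\begin{lem}[North--south inequality]\label{ns}
Let $d_\e$ be a visual metric. Then
\[d_\e(g\xi,g^+)\:d_\e(\xi,g^-)\lesssim e^{-\e|g|}\qquad(g\in\G,\ \xi\in\bd X).\]
\end{lem}

\begin{proof}
By \eqref{nearest} and \eqref{one point}, we have $(g\xi,g^+)+(\xi,g^-)\geq|g|-O(1)$. Exponentiate.
\end{proof}

The model for this lemma is the identity $|gz-g\infty|\,|z-g^{-1}\infty|=|c|^{-2}$, satisfied by a M\"obius transformation $gz=(az+b)/(cz+d)$ with $ad-bc=1$ and $c\neq0$.

\subsection{Visual measures}\label{measures}
Let $d_\e$ and $d_{\e'}$ be visual metrics, and suppose that $\e D=\e'D'$. Then $d_\e^{D}\asymp d_{\e'}^{D'}$, so the $D$-dimensional Hausdorff measure of $d_\e$ is comparable to the $D'$-dimensional Hausdorff measure of $d_{\e'}$. Consequently, a visual probability measure is comparable to the Hausdorff measure of \emph{every} visual metric, taken in the Hausdorff dimension of that metric. This dimension is positive, since the measure is finite and $\bd X$ is infinite.

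The next lemma is part of Coornaert's results \cite[\S7]{Coo}. A reader content to quote them, as is done in \cite{EN1}, may skip the proof.

\begin{lem}[Upper bounds]\label{bounds}
Let $\mu$ be a visual probability measure, and let $d_\e$ be a visual metric of Hausdorff dimension $D$. Then:
\begin{itemize}
\item[i)] $\mu(B)\lesssim r^D$ for every closed ball $B\subseteq\bd X$ of radius $r>0$;
\item[ii)] $\#\{g\in\G:|g|\leq R\}\lesssim e^{\e DR}$ for every real $R$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $(\xi,g^{-1}o)=t+O(1)$ for all $\xi$ in a closed set $E\subseteq\bd X$. By \eqref{two point}, $g$ multiplies distances in $E$ by $e^{\e(2t-|g|)}$, up to a bounded factor. By the definition of Hausdorff measure,
\begin{align}\label{scale}
\mu(gE)\asymp e^{\e D(2t-|g|)}\mu(E).
\end{align}

i) We may assume that $r=e^{-\e t}$ with $t\geq0$. Let $\omega$ be the center of $B$, and take the point at distance $t$ from $o$ on a geodesic ray from $o$ to $\omega$. By cocompactness, some $g^{-1}o$ lies within $O(1)$ of this point. Then $|g|$ and $(\omega,g^{-1}o)$ both equal $t+O(1)$. For $\xi\in B$ we have $(\xi,\omega)\geq t-O(1)$, so $t-O(1)\leq(\xi,g^{-1}o)\leq|g|$ by \eqref{hyp}. Now \eqref{scale} gives $r^{-D}\mu(B)\asymp\mu(gB)\leq1$.

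ii) By i), we can fix $c>0$ so that every set $E_g=\{\xi:d_\e(\xi,g^-)\geq c\}$ has measure at least $\frac12$. On $E_g$ we have $(\xi,g^{-1}o)=O(1)$, by \eqref{nearest}. Hence \eqref{scale} and \eqref{one point} give
\[\mu(gE_g)\asymp e^{-\e D|g|},\qquad(\eta,go)=|g|+O(1)\quad\text{for }\eta\in gE_g.\]
Let $S_n=\{g:n\leq|g|<n+1\}$. If $g,h\in S_n$ and $gE_g$ meets $hE_h$, then $(go,ho)\geq n-O(1)$ by \eqref{hyp}, so $|g^{-1}h|=|g|+|h|-2(go,ho)=O(1)$. By properness, the sets $gE_g$ with $g\in S_n$ overlap with multiplicity $O(1)$. Adding up their measures, we get $\#S_n\lesssim e^{\e Dn}$. It remains to sum over the integers $0\leq n\leq R$.
\end{proof}


\section{Finite summability over $\hi$}\label{sec: summability}
Fix a visual probability measure $\mu$. We use the notation of \S\ref{comparison} for the action of $\G$ on $\bd X$ and the map $g\mapsto g^+$ of Definition~\ref{poles}.

\begin{thm}\label{endpoint}
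Let $d_\e$ be a visual metric of Hausdorff dimension $D>2$. Then Proposition~\ref{criterion} applies with $\A=\Lip(\bd X,d_\e)$ and $p=D$. In particular, $(\lambda_\mu,P_{\ell^2\G})$ is a Fredholm module, $D^+$-summable over $\Lip(\bd X,d_\e)\ralg\G$.
\end{thm}

\begin{proof}
The Lipschitz functions form a dense, $\G$-invariant $*$-subalgebra of $C(\bd X)$. By Lemma~\ref{bounds} i), $\mu$ has no atoms and, uniformly in $\omega\in\bd X$,
\begin{align}\label{potential}
\int\frac{d\mu(\xi)}{d_\e(\xi,\omega)^2}=\int_0^\infty\mu\big\{\xi:d_\e(\xi,\omega)<s^{-1/2}\big\}\,ds\lesssim1+\int_1^\infty s^{-D/2}\,ds<\infty.
\end{align}
If $\phi$ is $L$-Lipschitz, then Lemma~\ref{ns} and \eqref{potential} give
\[\Delta_\phi(g)^2\leq L^2\int d_\e(g\xi,g^+)^2\,d\mu(\xi)\lesssim L^2e^{-2\e|g|}\int\frac{d\mu(\xi)}{d_\e(\xi,g^-)^2}\lesssim L^2e^{-2\e|g|}.\]
So $\Delta_\phi(g)\geq t$ forces $e^{\e|g|}\lesssim L/t$. By Lemma~\ref{bounds} ii), the number of such $g$ is $\lesssim(L/t)^D$. This is \eqref{weak}.
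\end{proof}

\begin{cor}\label{all p}
If $p>\max\{2,\visdim\bd X\}$, then some visual metric has Hausdorff dimension in $(2,p)$, and $(\lambda_\mu,P_{\ell^2\G})$ is a $p$-summable Fredholm module.
\end{cor}

\begin{proof}
Take a visual metric $d_\e$ of dimension $D_0<p$, and a number $D$ with $\max\{2,D_0\}<D<p$. As $D_0/D<1$, the power $d_\e^{D_0/D}$ is again a visual metric, and its dimension is $D$. Apply Theorem~\ref{endpoint} to it, and recall that $\LL^{D+}\subseteq\LL^p$.
\end{proof}

This proves Theorem~\ref{main}. In particular, the module is $(\visdim\bd X)^+$-summable when the visual dimension is attained and exceeds $2$.

\begin{ex}
For a cocompact lattice in $SO(n,1)$, take $X=\mathbb{H}^n$. The round metric on $S^{n-1}$ is visual, of dimension $n-1$. We recover \cite[Cor.1.2]{EN1} along with its refinement: the spherical measure gives a module which is $p$-summable for $p>\max\{2,n-1\}$, and $(n-1)^+$-summable if $n\geq4$.
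\end{ex}


\section{The class in K-homology}\label{sec: class}
\subsection{The boundary extension}
The compactification $\overline\G=\G\cup\bd\G$, in which $g\to\omega$ means $(go,\omega)\to\infty$, gives the extension
\[0\longrightarrow C_0(\G)\rtimes\G\longrightarrow C(\overline\G)\rtimes\G\stackrel{q}{\longrightarrow}\hi\longrightarrow0.\]
Let $\pi$ represent the middle term on $\ell^2\G$ by multiplications and left translations. Then $\pi$ identifies the ideal with $\Comp(\ell^2\G)$, so the Busby invariant of the extension sends $q(b)$ to $\pi(b)$ modulo compact operators. On the other hand, under the usual identification of $\K^1$ with $\mathrm{Ext}$ for separable nuclear $\Cstar$-algebras \cite{HR}, a Fredholm module $(\rho,P)$ corresponds to the Busby invariant which sends $a$ to the compression $P\rho(a)P$ modulo compact operators.

\subsection{Proof of Theorem~\ref{class}}
We show that the two Busby invariants are equal, that is, $V^*\lambda_\mu(q(b))V-\pi(b)$ is compact for all $b\in C(\overline\G)\rtimes\G$. Since $\lambda_\mu(g)V=V\pi(g)$ for $g\in\G$, it suffices to treat $b=f\in C(\overline\G)$. Let $\phi$ be the restriction of $f$ to $\bd\G$, and write
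\[V^*\lambda_\mu(\phi)V-\pi(f)=\big(V^*\lambda_\mu(\phi)V-\tau(\phi)\big)+\big(\tau(\phi)-\pi(f)\big).\]
The first term is compact by Proposition~\ref{criterion}, whose hypothesis was verified in Section~\ref{sec: summability}. The second term is diagonal, with entries $f(g^+)-f(g)$. By \eqref{nearest}, $g\to\omega\in\bd\G$ implies $g^+\to\omega$. As $\overline\G$ is compact and $f$ is continuous, the entries vanish at infinity. So the second term is compact as well. \qed

\begin{rem}
The count in Lemma~\ref{bounds} ii) does not mention the measure, and the only other property of $\mu$ used in Theorem~\ref{endpoint} is the uniform bound \eqref{potential}. So let $d_\e$ be a visual metric of dimension $D$, and let $\nu$ be any Borel probability measure on $\bd X$ which gives balls of radius $r$ measure $\lesssim r^\alpha$, for some $\alpha>0$. For $0<\theta<\min\{1,\alpha/2\}$, the bound \eqref{potential} holds for $\nu$ and the metric $d_\e^\theta$, whose dimension is $D/\theta$. Hence $(\lambda_\nu,P_{\ell^2\G})$ also represents the boundary extension, and it is $p$-summable for $p>\max\{D,2D/\alpha\}$. The measure $\nu$ need not be quasi-invariant, nor have full support.
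\end{rem}


\end{document}
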